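\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathcal{T}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\PP}{\mathbb{P}_\rho}

\begin{document}

\title{Hitting times of biased random walk\\on critical Galton-Watson trees\\via size-biasing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the extremal process limit, due to Croydon, Fribergh and Kumagai, for the hitting times of the biased random walk on a critical Galton-Watson tree conditioned to survive. The proof rests on an exact identity: the first vertex of generation $h$ that the walk visits lies on the backbone with probability $\bP(Z_h>0)$. The theorem was originally stated in the Skorohod $J_1$ topology for every stable index $\alpha\in(1,2]$. We prove that statement for $\alpha=2$, and show that it is false for $\alpha<2$. For every $\alpha$, we prove convergence in the $M_1$ topology, and also in the $J_1$ topology once the backbone is sampled along any diverging sublinear mesh.
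\end{abstract}

\section{Introduction}

A random walk that is pushed away from the root of a tree is delayed by dead-ends, since to leave one it has to travel against the bias. On supercritical Galton-Watson trees this can make the speed vanish \cite{LPP96}, and the hitting times then grow polynomially \cite{AFGH}. Subcritical trees conditioned to survive are treated in \cite{Bow}, and \cite{BF} surveys the area. At criticality the dead-ends are far deeper. Croydon, Fribergh and Kumagai \cite{CFK} showed that in this case the hitting times grow exponentially, and that their logarithms rescale to an extremal process.

The purpose of this article is to give a short proof of that limit theorem. We also have to correct its statement, because the topology asserted in \cite[Theorem 1.1]{CFK} is too strong when the offspring law has stable index less than two. The limit process and the normalisation are unaffected. (References to \cite{CFK} are to its arXiv version.)

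\subsection{The model and the main result}

Let $Z$ be an offspring variable with law $(p_k)_{k\geq0}$, where $\bE Z=1$ and $p_1\neq1$. We suppose that $Z$ is in the domain of attraction of a stable law of index $\alpha\in(1,2]$. Equivalently (see \cite[Chapters XIII and XVII]{Feller}), its generating function $f$ satisfies
\begin{equation}\label{gdef}
g(x):=f(1-x)-(1-x)=x^\alpha L(x),\qquad x\in(0,1),
\end{equation}
with $L$ slowly varying at $0$. Let $\T$ be a Galton-Watson tree with this offspring law and generation sizes $(Z_h)_{h\geq0}$, and put $q_h:=\bP(Z_h>0)$. Slack \cite[Lemma 2]{Slack} proved that
\begin{equation}\label{slack}
\frac{g(q_h)}{q_h}\sim\frac{\gamma}{h}\quad\mbox{as }h\to\infty,\qquad\mbox{where }\gamma:=\frac1{\alpha-1}.
\end{equation}

The tree conditioned to survive, $\T^*$, has the following description \cite[Lemma 2.2]{Kesten}. It contains an infinite path $\rho=\rho_0,\rho_1,\dots$, called the backbone. The vertex $\rho_i$ has $\tilde Z_i$ children, where the $\tilde Z_i$ are independent and $\bP(\tilde Z_i=k)=kp_k$. A uniformly chosen one of these children is $\rho_{i+1}$. Each of the others is the root of an independent copy of $\T$, which we call a \emph{trap}.

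Fix $\beta>1$, and give conductance $\beta^k$ to every edge between generations $k$ and $k+1$. The biased random walk $X=(X_\ell)_{\ell\geq0}$ leaves each vertex along an edge chosen with probability proportional to its conductance. We write $P^{\T^*}_x$ for its law given the tree when started from $x$, and $\PP:=\int P_\rho^{\T^*}{\rm d}\bP$ for the annealed law. Set
\[\Delta_k:=\inf\{\ell\geq0:X_\ell=\rho_k\},\qquad W_n(t):=\frac{(\alpha-1)\ln_+\Delta_{\lfloor nt\rfloor}}{n\ln\beta}.\]
The extremal process $m=(m(t))_{t\geq0}$ is built from a Poisson process on $(0,\infty)^2$ of intensity $x^{-2}\,du\,dx$: the value $m(t)$ is the largest $x$ among the points $(u,x)$ with $u\leq t$, and $m(0)=0$.

\begin{thm}\label{main}
Let $\alpha\in(1,2]$. The following hold under $\PP$ as $n\to\infty$.
\begin{enumerate}
\item[(i)] $W_n$ converges to $m$ in finite-dimensional distributions, and weakly in the $M_1$ topology on $D([0,\infty),\mathbb{R})$.
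\item[(ii)] If $\alpha=2$, then $W_n$ converges weakly to $m$ in the $J_1$ topology.
\item[(iii)] If $\alpha<2$, then no subsequence of $(W_n)$ is tight in the $J_1$ topology.
\item[(iv)] Let $(s_n)$ be positive integers with $s_n\to\infty$ and $s_n/n\to0$. If $\lfloor nt\rfloor$ is replaced by $s_n\lfloor nt/s_n\rfloor$ in the definition of $W_n$, then weak convergence to $m$ holds in the $J_1$ topology for every $\alpha\in(1,2]$.
\end{enumerate}
\end{thm}

The assertion of \cite[Theorem 1.1]{CFK} is that $W_n\to m$ in the $J_1$ topology for all $\alpha\in(1,2]$. By (iii), this cannot be proved as it stands. Part (ii) proves it in every case in which it is true, and parts (i) and (iv) replace it in the remaining cases. The obstruction is that, for $\alpha<2$, one backbone vertex $\rho_i$ can carry two very high traps. The walk may fall into the lower one before reaching $\rho_{i+1}$, and then step back and fall into the higher one before reaching $\rho_{i+2}$.

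The proof in \cite{CFK} finds the tail of the time spent in the high traps at a single backbone vertex. This requires a decomposition of trees conditioned on their height, the law of the set of traps that are entered deeply, and a concentration estimate for the time spent in them. The result is then fed into an extension of Kasahara's theorem \cite{Kasa} on sums with slowly varying tails. We need none of these steps. Instead, we show that $\ln\Delta_k/\ln\beta$ is, up to a logarithmic error, the greatest distance from the backbone \emph{reached by the walk} before time $\Delta_k$. The law of this distance comes from the identity quoted in the abstract, without asking which traps the walk enters. In particular, the constant $1/(\alpha-1)$ appears simply as the exponent of decay of $q_h$.

Several ingredients have been used before. The identity is an immediate consequence of the size-biasing formula of \cite{Kesten,LPP95}. That a maximum can replace a sum when tails are logarithmic is noted in \cite[Remark 2.4]{Kasa}, and in \cite{CFK} for a one-dimensional trap model. Bounding the backtracking and separating the high traps are standard devices \cite{CFK,Zindy}. The first limit in Lemma \ref{count} appears in \cite{CFK}, where the possibility of several high traps at one vertex is also pointed out, and the other two have subcritical counterparts in \cite[Section 3]{Bow}. For other models it is known that clusters of large values, or repeated visits to a trap, can force the use of $M_1$ in place of $J_1$ \cite{AT,CM,Kriz1}, and that grouping terms into blocks can restore $J_1$ convergence \cite{Kriz2}.

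\subsection{Article outline and notes}

Section \ref{limsec} proves Theorem \ref{main}(i), and Section \ref{jsec} proves the three statements about the $J_1$ topology. The appendix states the convergence criteria that we use. Beyond these and the facts recalled above, we rely only on elementary electrical network theory, as in \cite[Chapter 2]{LP}.

An event holds \emph{with high probability} if its probability tends to one as $n\to\infty$. The letter $C$ denotes a finite constant that may change from line to line. It may depend on the offspring law, on $\beta$, and on the fixed parameters $T$ and $\varepsilon$ below. We write $\tau_x$ for the hitting time of a vertex $x$.

\section{Extremal process limit for the hitting times}\label{limsec}

\subsection{Branches of the infinite tree}

The \emph{branch} $\T_i$ consists of $\rho_i$ and the traps attached to it. The branches are finite, independent and identically distributed. We write $|x|$ for the generation of a vertex $x$, and call its distance $d(x)$ from the backbone its \emph{depth}. Thus $|x|=i+d(x)$ for $x\in\T_i$. Heights of branches and traps are measured from their own roots, so a branch has height greater than $h$ exactly when one of its traps has height at least $h$.

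Since $q_{h+1}=1-f(1-q_h)=q_h-g(q_h)$, the estimate \eqref{slack} says that $\ln(q_h/q_{h+1})\sim\gamma\ln(1+1/h)$. Summing this gives
\begin{equation}\label{ratio}
\ln\frac{q_h}{q_{h+b}}\sim\gamma\ln\left(1+\frac bh\right)\qquad\mbox{as $h\to\infty$, uniformly in $b\geq1$.}
\end{equation}
In particular, $q_h\geq h^{-2\gamma}$ for large $h$. Let $K_h$ be the number of traps in $\T_0$ of height at least $h$.

\begin{lem}\label{count}
As $h\to\infty$,
\[h\bP(K_h\geq1)\to\alpha\gamma,\qquad h\bP(K_h=1)\to\alpha,\qquad h\bP(K_h=2)\to\tfrac12\alpha(2-\alpha).\]
In particular, a given branch has height greater than $x$ with probability at most $C/x$.
\end{lem}

\begin{proof}
Since $\tilde Z_0-1$ has generating function $f'$, we have $\bE(z^{K_h})=f'(1-q_h+q_hz)$. The three probabilities are therefore $g'(q_h)$, $q_hg''(q_h)$ and $-\frac12q_h^2g'''(q_h)$.

If a positive function $G$ is regularly varying at $0$ with index $\kappa$ and has a monotone derivative, then $xG'(x)/G(x)\to\kappa$ as $x\to0$. Indeed, this ratio lies between the values of $(G(\lambda x)/G(x)-1)/(\lambda-1)$ at any $\lambda<1$ and any $\lambda>1$, and we may let $x\to0$ and then $\lambda\to1$. We apply this in turn to $g$, $g'$ and $g''$, with $\kappa=\alpha$, $\alpha-1$ and $\alpha-2$. The three limits then follow from \eqref{slack}.
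\end{proof}

We also need a crude bound on the total number $V_n$ of vertices in $\T_0,\dots,\T_{n-1}$.

\begin{lem}\label{volume}
With high probability, $\T_0,\dots,\T_{n-1}$ all have height at most $n^2$, and $V_n\leq n^C$.
\end{lem}

\begin{proof}
The first claim follows from Lemma \ref{count}. Next, for integers $k\geq2$,
\[\bP(\tilde Z_0>k)\leq2\bE\left(1-(1-1/k)^{\tilde Z_0-1}\right)=2g'(1/k).\]
Fix an integer $a>\gamma$. As $g'$ is regularly varying with index $1/\gamma$, with high probability $\tilde Z_i\leq n^a$ for all $i<n$. Given such values of the $\tilde Z_i$, criticality shows that the expected number of vertices of depth at most $n^2$ in these branches is at most $n^{a+3}$. By Markov's inequality, $V_n\leq n^{a+4}$ with high probability.
\end{proof}

\subsection{Preliminary estimates for the walk}

Finite subtrees hanging off a path do not affect hitting probabilities along it. So the gambler's ruin formula gives
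\begin{equation}\label{ruin}
P^{\T^*}_{\rho_k}\left(\tau_{\rho_{k-r}}<\infty\right)=\beta^{-r},\qquad P^{\T^*}_v\left(\tau_{\rho_i}<\tau_y\right)\leq\beta^{-d(v)},
\end{equation}
for $0\leq r\leq k$, and for $v\in\T_i\setminus\{\rho_i\}$ and any descendant $y$ of $v$.

Let $\mathcal{F}_k$ be the $\sigma$-field generated by $\T_0,\dots,\T_{k-1}$ and $(X_\ell)_{\ell\leq\Delta_k}$. Let $\T^{(k)}$ be the subtree formed by $\rho_k$ and its descendants, and let $X^{(k)}$ be the walk obtained from $X$ by keeping only the steps along edges of $\T^{(k)}$. We have the following \emph{restart property}:
\begin{equation}\label{restart}
\mbox{under $\PP$, the pair $(\T^{(k)},X^{(k)})$ is independent of $\mathcal{F}_k$ and is distributed as $(\T^*,X)$.}
\end{equation}
To see this, note that every excursion from $\rho_k$ out of $\T^{(k)}$ is finite, and that multiplying all conductances by a constant does not change the walk. By the strong Markov property, given $\T^*$ and $(X_\ell)_{\ell\leq\Delta_k}$, the process $X^{(k)}$ is thus the biased walk on $\T^{(k)}$. Moreover, the quenched law of $(X_\ell)_{\ell\leq\Delta_k}$ depends only on $\T_0,\dots,\T_{k-1}$, and $\T^{(k)}$ is a copy of $\T^*$ independent of these.

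Given $\varepsilon>0$, we call a branch \emph{tall} if its height exceeds $\varepsilon n$.

\begin{lem}\label{late}
Fix $T,\varepsilon>0$, and let $s=s_n$ be integers tending to infinity. With high probability, for every multiple $k\leq nT$ of $s$, no tall branch $\T_i$ with $i<k$ is visited after time $\Delta_k$.
\end{lem}

\begin{proof}
For each $i$ it is enough to consider the least multiple $k$ of $s$ that exceeds $i$. By Lemma \ref{count} and \eqref{ruin}, the probability of failure is at most $(nT/s)\sum_{r\geq1}(C/n)\beta^{-r}$, which tends to zero.
\end{proof}

The next lemma reduces the theorem to the study of
\[D_k:=\max_{\ell\leq\Delta_k}d(X_\ell),\]
the greatest depth reached before the walk hits $\rho_k$.

\begin{lem}\label{timedepth}
With high probability,
\[\max_{k\leq n}\left|\frac{\ln_+\Delta_k}{\ln\beta}-D_k\right|\leq C\ln n.\]
\end{lem}

\begin{proof}
For the upper bound on $\Delta_k$, let $c(x)$ be the sum of the conductances at $x$, and let $G$ be the quenched Green function. If $x\in\T_i$, then the walk hits $\rho_i$ almost surely both from $\rho$ and from $x$. Hence, by reversibility,
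\[G(\rho,x)=G(\rho_i,x)=c(x)\frac{G(\rho_i,\rho_i)}{c(\rho_i)}=c(x)\sum_{j\geq i}\beta^{-j}\leq\frac{\beta}{\beta-1}\deg(x)\beta^{d(x)},\]
the sum being the effective resistance from $\rho_i$ to infinity. It follows that
\[S:=\sum_{\ell<\Delta_n}\beta^{-d(X_\ell)}\]
has quenched mean at most $2\beta V_n/(\beta-1)$. By Markov's inequality and Lemma \ref{volume}, $S\leq n^C$ with high probability. This suffices, since $\Delta_k\leq\beta^{D_k}S$ for every $k\leq n$.

For the lower bound, let $x\in\T_i$ have depth $h\geq1$. Then $c(x)\geq\beta^{i+h-1}$, and the resistance between $x$ and $\rho_i$ is at least $\beta^{-i}$. So an excursion from $x$ reaches the backbone with probability at most $\beta^{1-h}$. Each excursion takes at least one step, and therefore
\[P^{\T^*}_x\left(\tau_{\rho_i}\leq n^{-3}\beta^h\right)\leq\beta n^{-3}.\]
Apply this at the first time that the walk reaches depth $h$, and sum over $h\leq n^2$. With high probability, for every such $h$, the subsequent return to the backbone takes more than $n^{-3}\beta^h$ steps. If $D_k=h$, this return is completed by time $\Delta_k$. Since $D_n\leq n^2$ with high probability by Lemma \ref{volume}, we obtain $\Delta_k\geq n^{-3}\beta^{D_k}$ for all $1\leq k\leq n$.
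\end{proof}

\subsection{The depth reached by the walk}

We come to the key identity. For $h\geq1$, let $\mathcal{E}_h$ be the event that the first vertex of generation $h$ visited by $X$ is $\rho_h$.

\begin{lem}\label{identity}
For every $h\geq1$, we have $\PP(\mathcal{E}_h)=q_h$.
\end{lem}

\begin{proof}
Regard all trees as ordered, and write $|_h$ for restriction to generations $0,\dots,h$. Let $\mathbf{t}$ be a finite tree of height $h$, and let $v$ be a vertex in its last generation. A backbone vertex has $k$ children, of which a specified one continues the backbone, with probability $kp_k\cdot k^{-1}=p_k$. Hence
\[\bP\left(\T^*|_h=\mathbf{t},\ \rho_h=v\right)=\bP\left(\T|_h=\mathbf{t}\right).\]
On $\{\T^*|_h=\mathbf{t}\}$, the quenched law of the first vertex visited in generation $h$ is a probability measure $\mu_{\mathbf{t}}$ that depends only on $\mathbf{t}$. Consequently,
\[\PP(\mathcal{E}_h)=\sum_{\mathbf{t}}\bP\left(\T|_h=\mathbf{t}\right)\sum_v\mu_{\mathbf{t}}(v)=\bP(Z_h>0).\qedhere\]
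\end{proof}

Comparing the identity at two levels gives the law of $M_b:=\max_{\ell\leq\Delta_b}|X_\ell|$, the greatest generation reached before the walk hits $\rho_b$.

\begin{lem}\label{maxgen}
For all large $h$ and all $b\geq1$,
\[0\leq\PP(M_b<b+h)-\frac{q_{b+h}}{q_h}\leq\frac{C(\ln h)^2}{h}.\]
\end{lem}

\begin{proof}
Let $A:=\{M_b<b+h\}\in\mathcal{F}_b$, and let $\mathcal{E}'$ be the event $\mathcal{E}_h$ for the pair $(\T^{(b)},X^{(b)})$. Then $\mathcal{E}_{b+h}\subseteq A\cap\mathcal{E}'$. By \eqref{restart} and Lemma \ref{identity},
\[\PP\left((A\cap\mathcal{E}')\setminus\mathcal{E}_{b+h}\right)=\PP(A)q_h-q_{b+h}.\]
On the event on the left, the first vertex visited in generation $b+h$ lies in a branch $\T_i$ with $i<b$, and is visited after time $\Delta_b$. This branch has height greater than $h$. Put $r:=\lfloor(\ln h)^2\rfloor$. Then either some $\T_i$ with $b-r\leq i<b$ has height greater than $h$, or $r<b$ and the walk returns to $\rho_{b-r}$ after time $\Delta_b$. The first of these events is independent of $\mathcal{E}'$, and has probability at most $Cr/h$. The second has probability at most $\beta^{-r}$. Thus
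\[0\leq\PP(A)q_h-q_{b+h}\leq Crq_h/h+\beta^{-r}.\]
Dividing by $q_h$, and recalling that $q_h\geq h^{-2\gamma}$, completes the proof.
\end{proof}

\emph{From now on, $b:=\lfloor\sqrt n\rfloor$.} If $x>0$ and $h\sim nx$, then Lemma \ref{maxgen} and \eqref{ratio} give $\PP(M_b\geq b+h)\sim\gamma b/(nx)$. Since $D_b\leq M_b\leq D_b+b$, we conclude that
\begin{equation}\label{tail}
\PP(D_b>nx)\sim\frac{\gamma b}{nx}\qquad\mbox{for every }x>0.
\end{equation}

\subsection{Proof of convergence in the $M_1$ topology}

It remains to cut the backbone into blocks of length $b$.

\begin{lem}\label{fdd}
Let $0<t_1<\dots<t_l$, and let $k_a=k_a(n)$ be integers with $k_a\sim nt_a$. Then $(D_{k_a}/n)_{a\leq l}$ converges in distribution to $(\gamma m(t_a))_{a\leq l}$.
\end{lem}

\begin{proof}
Both $D$ and $m$ are non-decreasing. It therefore suffices to prove convergence of the joint distribution function at points $0<x_1\leq\dots\leq x_l$. Rounding each $k_a$ down and up, we may also assume that the $k_a$ are multiples of $b$.

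For $j\geq0$, let $B_j$ be the variable $D_b$ computed for the pair $(\T^{(jb)},X^{(jb)})$. That is, $B_j$ is the greatest depth reached in the branches $\T_i$ with $jb\leq i<(j+1)b$ before time $\Delta_{(j+1)b}$. It is $\mathcal{F}_{(j+1)b}$-measurable, so by \eqref{restart} the $B_j$ are independent copies of $D_b$.

Apply Lemma \ref{late} with $s=b$, $\varepsilon=x_1$ and $T>t_l$. With high probability,
\[D_{k_a}\vee nx_1=\max_{j<k_a/b}B_j\vee nx_1\qquad\mbox{for all }a\leq l.\]
Setting $k_0=t_0=0$ and using \eqref{tail}, we obtain
\[\PP\left(D_{k_a}\leq nx_a\mbox{ for all }a\right)=\prod_{a=1}^l\PP(D_b\leq nx_a)^{(k_a-k_{a-1})/b}+o(1)\to\exp\left(-\gamma\sum_{a=1}^l\frac{t_a-t_{a-1}}{x_a}\right).\]
The limit is the probability that $\gamma m(t_a)\leq x_a$ for all $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Lemmas \ref{timedepth} and \ref{fdd} give convergence of the finite-dimensional distributions. Since $W_n$ is non-decreasing, criterion (A1) of the appendix gives $M_1$ convergence.
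\end{proof}

\section{The $J_1$ topology}\label{jsec}

In this section $s=1$ when we treat parts (ii) and (iii) of Theorem \ref{main}, and $s=s_n$ when we treat part (iv). Define
\[U_n(t):=\frac{\alpha-1}{n}D_{s\lfloor nt/s\rfloor}.\]
By Lemma \ref{timedepth}, the difference between $U_n$ and the process in the theorem tends to zero in probability, uniformly on compact intervals. By Lemma \ref{fdd}, the finite-dimensional distributions of $U_n$ converge to those of $m$. So we only have to decide whether $U_n$ satisfies the oscillation condition \eqref{osc} of the appendix, which rules out two large increments in quick succession.

\subsection{Convergence}

Fix $T,\varepsilon>0$, and let $k\leq nT$ be a positive multiple of $s$. We say that $\T_i$ \emph{sets a record at $k$} if, at some time in $(\Delta_{k-s},\Delta_k]$, the walk visits a vertex of $\T_i$ of depth greater than $D_{k-s}\vee\varepsilon n$. In this case $\T_i$ is tall and $i<k$.

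\begin{lem}\label{record}
If $s\to\infty$ or $\alpha=2$, then with high probability no branch sets a record at two different values of $k$.
\end{lem}

\begin{proof}
For $s\to\infty$ this is immediate from Lemma \ref{late}. Suppose that $\alpha=2$, and put $h:=\lfloor\varepsilon n\rfloor$. Lemma \ref{count} gives $\bP(K_h\geq2)=o(1/n)$. Let $N$ be the number of vertices in generation $b$ of $\T$ that have descendants in generation $h$. By \eqref{ratio},
\[\bP(N\geq2\mid N\geq1)\leq\frac{\bE N-\bP(N\geq1)}{\bP(N\geq1)}=\frac{q_{h-b}-q_h}{q_h}\to0.\]
So the probability that a given branch has two vertices of depth $b+1$ with descendants of depth $h+1$ is at most $\bP(K_h\geq2)+o(1)\bP(K_h=1)=o(1/n)$. Hence, with high probability, each tall branch $\T_i$ with $i<nT$ contains a vertex $v_i$ of depth $b+1$ that is an ancestor of all its vertices of depth greater than $\varepsilon n$.

Choose a deepest vertex $y_i$ in each such branch. By \eqref{ruin}, outside an event of probability at most $Cn\beta^{-b}$, the first visit to any $v_i$ is followed by a visit to $y_i$ before the walk returns to the backbone. Suppose that this first visit occurs in $(\Delta_{k-s},\Delta_k]$. Then $\T_i$ sets no record before $k$, because $v_i$ had not yet been visited. It sets none after $k$, because $D_k\geq d(y_i)$.
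\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii) and (iv)]
By \eqref{ruin}, with high probability there is no $k$ with $b\leq k\leq nT$ for which the walk visits $\rho_{k-b}$ after time $\Delta_k$. On this event, a branch $\T_i$ that sets a record at $k$ satisfies $k-s-b<i<k$.

Let $\delta>0$. By Lemma \ref{count} and independence, the probability that two tall branches have indices less than $nT$ and within $2\delta n$ of each other is at most $C\delta$. Combining this with Lemma \ref{record}, we find that, outside an event of probability $C\delta+o(1)$, the distinct values of $k$ at which records are set differ by more than $2\delta n-s-b$. This exceeds $\delta n$ for large $n$.

Now, the function $t\mapsto D_{s\lfloor nt/s\rfloor}\vee\varepsilon n$ can jump in $[0,T]$ only at times $k/n$ such that a record is set at $k$. It thus has at most one jump in any subinterval of length $\delta$, which implies $w(U_n,\delta,T)\leq\varepsilon$. We have shown that
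\[\limsup_{n\to\infty}\PP\left(w(U_n,\delta,T)>\varepsilon\right)\leq C\delta.\]
So \eqref{osc} holds, and criterion (A2) completes the proof.
\end{proof}

\subsection{Failure of tightness for $\alpha<2$}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
For $0\leq i<n$, let $A_i$ be the event that:
\begin{itemize}
\item the branches $\T_0,\dots,\T_{i-1}$ contain no trap of height at least $n$;
\item $\T_i$ contains exactly two traps of height at least $n$, of which the lower has height in $[2n,3n)$ and the higher has height at least $4n$.
\end{itemize}
These events are disjoint. By Lemma \ref{count} and \eqref{ratio},
\begin{align*}
\bP\Big(\bigcup_{i<n}A_i\Big)&\geq n\,\bP(K_n=0)^n\,\bP(K_n=2)\cdot2\cdot\frac{q_{2n}-q_{3n}}{q_n}\cdot\frac{q_{4n}}{q_n}\\
&\to e^{-\alpha\gamma}\alpha(2-\alpha)\left(2^{-\gamma}-3^{-\gamma}\right)4^{-\gamma}>0.
\end{align*}

Fix a tree in $A_i$. Between times $\Delta_i$ and $\Delta_{i+2}$, observe only those steps of the walk that are made inside the two traps, along the two edges joining them to $\rho_i$, or along the path $\rho_i,\rho_{i+1},\rho_{i+2}$. All other accessible parts of the tree are finite and hang off $\rho_i$ or $\rho_{i+1}$. The observed process is therefore the walk on this subtree with the same conductances. In particular, it leaves $\rho_i$ along each of its three edges with probability $1/3$. By \eqref{ruin}, with probability at least
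\[\frac{1-\beta^{-1}}{3}\cdot\frac{1}{3(1+\beta)}\cdot\frac{1-\beta^{-1}}{3},\]
it begins by doing the following three things in succession:
\begin{enumerate}
\item it enters the lower trap, and reaches a deepest vertex of it before returning to $\rho_i$;
\item it steps to $\rho_{i+1}$, and then back to $\rho_i$;
\item it enters the higher trap, and reaches a deepest vertex of it before returning to $\rho_i$.
\end{enumerate}
When this happens,
\[D_i\leq n,\qquad 2n<D_{i+1}\leq3n,\qquad D_{i+2}>4n.\]
Thus $U_n$ increases by more than $\alpha-1$ at each of the times $(i+1)/n$ and $(i+2)/n$. So there is a constant $c>0$ such that, for every $\delta>0$,
\[\liminf_{n\to\infty}\PP\left(w(U_n,\delta,2)>\alpha-1\right)\geq c.\]
By Lemma \ref{timedepth}, the same is true of $W_n$ with $(\alpha-1)/2$ in place of $\alpha-1$. Criterion (A3) shows that no subsequence of $(W_n)$ is $J_1$ tight.
\end{proof}

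\begin{rem}
The last step of the proof of \cite[Theorem 1.1]{CFK} bounds the hitting times between a partial sum process and a slightly delayed copy of it. For monotone processes such bounds transfer $M_1$ convergence, but they need not transfer $J_1$ convergence. For example, the average of $\mathbf{1}_{[1,\infty)}$ and $\mathbf{1}_{[1+1/n,\infty)}$ lies between these two functions and has no $J_1$ limit. The limit theorem for the position of the walk, \cite[Corollary 1.2]{CFK}, is deduced by inversion in the $M_1$ topology, for which Theorem \ref{main}(i) is enough.
\end{rem}

\appendix
\section{Appendix: Convergence criteria in Skorohod space}

Definitions of the $J_1$ and $M_1$ topologies can be found in \cite{Whitt}. For $x\in D([0,\infty),\mathbb{R})$, put
\[w(x,\delta,T):=\sup\min\left\{|x(t)-x(t_1)|,\,|x(t_2)-x(t)|\right\},\]
where the supremum is over $0\leq t_1\leq t\leq t_2\leq T$ with $t_2-t_1\leq\delta$. Changing $x$ by at most $\eta$ on $[0,T]$ changes $w(x,\delta,T)$ by at most $2\eta$. For c\`adl\`ag processes $(\xi_n)$, consider the condition
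\begin{equation}\label{osc}
\lim_{\delta\to0}\limsup_{n\to\infty}\mathbb{P}\left(w(\xi_n,\delta,T)>\varepsilon\right)=0\qquad\mbox{for all }T,\varepsilon>0.
\end{equation}
Suppose that the finite-dimensional distributions of $\xi_n$ converge to those of a c\`adl\`ag process $\xi$ that, like $m$, is almost surely continuous at each fixed time. The following facts are classical.
\begin{enumerate}
\item[(A1)] If every $\xi_n$ is non-decreasing, then $\xi_n\to\xi$ weakly in the $M_1$ topology.
\item[(A2)] If \eqref{osc} holds, then $\xi_n\to\xi$ weakly in the $J_1$ topology.
\item[(A3)] If $(\xi_n)$ is tight in the $J_1$ topology, then \eqref{osc} holds.
\end{enumerate}
The first is Skorohod's $M_1$ criterion \cite[Section 3.2]{Skor}, since the $M_1$ oscillation of a monotone function vanishes; see also \cite[Chapter 12]{Whitt}. For the other two, see \cite[Theorems 12.4 and 13.3, and Section 16]{Bill}.

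\end{document}
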